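\documentclass[a4paper,11pt]{article}

\usepackage[top=3.2cm, bottom=3cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\asctops}{\mathrm{asctops}}
\newcommand{\tops}{\mathrm{tops}}
\newcommand{\nub}{\mathrm{nub}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\rd}{\mathtt{read}}
\newcommand{\pairs}{\mathfrak{P}}
\newcommand{\refined}{\mathfrak{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title{Covers of endotrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cerbai and Claesson proved that each Fishburn cover belongs to exactly
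  one Fishburn tree. We remove the Fishburn condition from both sides of
  this theorem and obtain a bijection, given by depth-first search, on
  all regular endotrees. It yields a product formula for the number of
  trees with a given cover, and one power series containing the Fishburn,
  row-Fishburn, poly-Bernoulli and Fubini numbers. We characterize
  modified $d$-ascent sequences for every $d$, show that their covers
  determine them, and express the growth rates of all these families by
  one double integral. Finally, we show that the flip and the sum can be
  computed in linear time, but not by circuits of constant depth and
  polynomial size.
\end{abstract}

\section{Introduction}

The Fishburn numbers and the Fubini numbers are, respectively, the
coefficients of
\begin{align}
  \sum_{m\ge0}\prod_{i=1}^m\bigl(1-(1-t)^i\bigr)
    &=1+t+2t^2+5t^3+15t^4+\cdots,\label{eq_fishburn}\\
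  \sum_{m\ge0}\frac{2^{-m-1}}{1-mt}
    &=1+t+3t^2+13t^3+75t^4+\cdots.\label{eq_fubini}
\end{align}
The first series is due to Zagier~\cite{Z}. It counts interval orders and
ascent sequences~\cite{BMCDK}, as well as Fishburn matrices~\cite{DP}.
The second counts Cayley permutations. Cerbai and Claesson~\cite{CC}
represented Cayley permutations by certain decreasing binary trees, the
\emph{regular endotrees}, and called such a tree a \emph{Fishburn tree} if
its ascent tops are exactly the leftmost copies of its labels. The maximal
right paths of a Fishburn tree give a list of multisets, its
\emph{Fishburn cover}. Their main theorem says that each Fishburn cover
arises from exactly one Fishburn tree, and their bijections with matrices
and posets rest on it.

Much of the theory has since been extended to weak ascent
sequences~\cite{BCD} and, more generally, to the $d$-ascent sequences of
Dukes and Sagan~\cite{DS}. These have been matched with matrices and
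matchings~\cite{DS}, with permutations and posets~\cite{ZZ}, and with
modified sequences~\cite{CCS}. To our knowledge, the correspondence
between trees and covers has not been extended beyond Fishburn trees.

We shall extend it to all regular endotrees. It turns out that the two
inclusions in the Fishburn condition play separate roles. One selects a
single tree among those with a given cover, and the other then says that
no block of the cover is empty. We shall also address the following
questions.

\begin{itemize}
\item \emph{The characterization problem}~\cite{CCS}. Modified ascent
  sequences are characterized by the equality $\asctops=\nub$. Is there
  such an equality for modified $d$-ascent sequences?
\item \emph{The flip and sum problems}~\cite{DP,CC}. Fishburn matrices can
  be reflected and added. How directly can these operations be carried
  out on sequences or on trees?
\end{itemize}

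In Section~\ref{sec_prelim} we define the cover of an arbitrary regular
endotree.

Section~\ref{sec_main} contains our main result, Theorem~\ref{thm_main},
a bijection between regular endotrees and \emph{refined covers}. It
describes all trees with a given cover, together with their ascent tops.
The theorem of Cerbai and Claesson is the case in which every block is
nonempty and the refinement is trivial.

In Section~\ref{sec_gf} we use the bijection to count trees by the number
of violations of each inclusion. Both \eqref{eq_fishburn} and
\eqref{eq_fubini} are special cases of the resulting series.

In Section~\ref{sec_d} we solve the characterization problem and deduce
that modified $d$-ascent sequences are determined by their covers, even
when $d$ is not given.

In Section~\ref{sec_growth} we find the growth rate for all weights and
all $d$. In particular, for each fixed $d$ there are
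$n!\,(6/\pi^2+o(1))^n$ $d$-ascent sequences of length $n$.

In Section~\ref{sec_flip} we compute the flip and the sum in linear time,
and we prove that no first-order rule describes either of them. The same
obstruction applies to the set of covers of modified $d$-ascent sequences
precisely when $d\ge1$.

In Section~\ref{sec_final} we settle the problem on bidiagonal matrices
posed in~\cite{CC} and state what remains open.

\section{Endotrees and their covers}\label{sec_prelim}

Let $[n]=\{1,\dots,n\}$. A \emph{Cayley permutation} is a word
$x=x_1\dots x_n$ whose set of letters is $[k]$ for some $k=\max(x)$, and
$\Cay_n$ is the set of those of length $n$. Let $\nub(x)$ be the set of
positions of leftmost copies, and let $\asctops(x)$ be the set of
$i\in[n]$ such that $i=1$ or $x_{i-1}<x_i$.

A \emph{regular endotree} is a binary tree whose nodes carry labels, with
label set $[k]$ for some $k$, such that the label of each node is larger
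than all labels in its left subtree and at least as large as all labels in
its right subtree. Its \emph{size} is its number of nodes. The other
endotrees of~\cite{CC} differ from regular ones only by an increasing
relabeling, so nothing is lost by assuming regularity.

We use two facts from~\cite[Sections 2 and 4]{CC}. Reading the labels in
in-order (left subtree, root, right subtree) is a bijection $\alpha$ from
regular endotrees of size $n$ to $\Cay_n$. Moreover, for $i\ge2$, the
$i$-th node in in-order has a left child if and only if $x_{i-1}<x_i$. We
identify the nodes of $T$ with the positions of $\alpha(T)$. This gives a
meaning to $\nub(T)$, $\asctops(T)$, $\max(T)$ and ``the $s$-th copy of
$i$ in $T$''. A \emph{Fishburn tree} is a regular endotree with
$\asctops(T)=\nub(T)$.

A node is \emph{diagonal} if it is reached from the root by zero or more
left steps. Deleting all left edges cuts $T$ into its \emph{maximal right
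paths}. The \emph{owner} of such a path is its first node if that node is
diagonal, and the parent of its first node otherwise. For Fishburn trees,
this assignment and the next lemma are found in~\cite[Section 3]{CC}.

\begin{lemma}\label{lem_owner}
  Let $T$ be a regular endotree. Taking owners is a bijection from the
  maximal right paths of $T$ to $\asctops(T)$. If the owner of a path has
  label $i$, then all labels on the path are at most $i$, and $i$ occurs
  on the path if and only if the owner is diagonal. Every diagonal node
  belongs to $\nub(T)$.
\end{lemma}
\begin{proof}
  A maximal right path starts at a diagonal node or at the left child of
  a non-diagonal node. The owners are therefore the diagonal nodes and the
  non-diagonal nodes with a left child, each owning one path. The only
  diagonal node without a left child is the first node in in-order, so
  the owners form $\asctops(T)$. The statement on labels follows from the
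  definition of an endotree. The nodes that precede a diagonal node in
  in-order form its left subtree, and so they have smaller labels.
\end{proof}

\begin{definition}
  A \emph{cover} is a list $P=B_1\dots B_k$ of finite, possibly empty,
  multisets, called \emph{blocks}, such that the elements of $B_i$ lie in
  $[i]$ and each $j\in[k]$ occurs in some block. It is a \emph{Fishburn
  cover} if no block is empty. The \emph{matrix} of $P$ is $(a_{i,j})$,
  where $a_{i,j}$ is the multiplicity of $j$ in $B_i$. We write
  $c_j=\sum_i a_{i,j}$, and the \emph{size} of $P$ is $c_1+\dots+c_k$.
\end{definition}

Given a regular endotree $T$ with $\max(T)=k$, let $B_i$ be the multiset
of labels on all the paths whose owner has label $i$. By
Lemma~\ref{lem_owner}, the list $\pairs(T)=B_1\dots B_k$ is a cover, and
$c_j$ is the number of copies of $j$ in $T$. On Fishburn trees, $\pairs$
is the map of~\cite{CC}.

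\section{Refined covers}\label{sec_main}

The trees with in-order sequences $221$ and $212$ have the same cover. To
tell them apart we must record which copy of $2$ owns the path containing
the label $1$.

\begin{definition}
  A \emph{refined cover} is a cover $B_1\dots B_k$ together with, for each
  $i\in[k]$, a decomposition
  $$
    B_i=B_{i,1}\uplus B_{i,2}\uplus\dots\uplus B_{i,c_i}
  $$
  into possibly empty multisets, called \emph{parts}, such that
  $i\notin B_{i,s}$ for $s>1$. The refinement is \emph{trivial} if
  $B_{i,1}=B_i$ for all $i$.
\end{definition}

For a regular endotree $T$, let $B_{i,s}$ be the multiset of labels on
the path owned by the $s$-th copy of $i$, or the empty multiset if this
copy owns no path. By Lemma~\ref{lem_owner}, this is a refinement of
$\pairs(T)$. We denote it by $\refined(T)$.

Let $w_1,\dots,w_r$ be the diagonal nodes of $T$, from the lowest one to
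the root. The \emph{search order} lists, for $h=1,\dots,r$, the node
$w_h$ followed by its right subtree in pre-order (root, left subtree,
right subtree).

\begin{lemma}\label{lem_order}
  Nodes with equal labels have the same relative order in the search
  order as in the in-order.
\end{lemma}
\begin{proof}
  The in-order also lists each $w_h$ followed by its right subtree.
  Inside such a subtree, pre-order and in-order disagree on two nodes only
  if one is in the left subtree of the other. Two such nodes have
  different labels.
\end{proof}

\begin{theorem}\label{thm_main}
  The map $\refined$ is a size-preserving bijection from regular
  endotrees to refined covers. The $s$-th copy of $i$ is an ascent top if
  and only if $B_{i,s}\ne\emptyset$. On objects of size $n$, both
  $\refined$ and its inverse can be computed in $O(n)$ steps.
\end{theorem}
\begin{proof}
  The statement on ascent tops is part of Lemma~\ref{lem_owner}. Let $R$
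  be a refined cover. We build a tree from $R$ using counters
  $n_1,\dots,n_k$, all initially zero. For a part $B$, the procedure
  $\rd(B)$ goes through the elements $j$ of $B$ in weakly decreasing
  order, and for each of them does the following.
  \begin{enumerate}
  \item Increase $n_j$ by one, and let $s$ be its new value. Create a node
    with label $j$. Make it the right child of the node created for the
    previous element of $B$, if there is one.
  \item If $j\notin B_{j,s}$, call $\rd(B_{j,s})$, and make the tree built
    by this call the left subtree of the new node.
  \end{enumerate}
  Let $D=\{i:i\in B_i\}$. The main loop calls $\rd(B_{i,1})$ for each
  $i\in D$ in increasing order. It makes the tree built in the earlier
  rounds the left subtree of the first node created by this call. We prove
  four claims.

  \textit{Claim 1: the construction is well defined and terminates.} A
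  part $B_{i,1}$ with $i\in D$ is read only by the main loop. Any other
  part $B_{j,s}$ is read only at the moment when $n_j$ becomes $s$. No
  part is thus read twice, so each of the $c_j$ copies of $j$ is handled
  at most once. Hence $s\le c_j$ in step~2, and the construction
  terminates. A call $\rd(B)$ creates no label larger than $\max(B)$.
  Therefore $n_i=0$ when the main loop calls $\rd(B_{i,1})$. The first
  node of this call has $(j,s)=(i,1)$, so step~2 is skipped and the place
  for its left subtree is free. Step~2 is skipped at no other node.

  \textit{Claim 2: every part is read.} We use descending induction on
  $j$. Each copy of $j$ lies in a part $B_{i,s}$ with $i>j$, which is read
  by induction, or in $B_{j,1}$ with $j\in D$, which is read by the main
  loop. Thus $n_j$ takes all the values $1,\dots,c_j$, and every
  $B_{j,s}$ is read.

  \textit{Claim 3: the resulting tree $T$ is a regular endotree with
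  $\refined(T)=R$.} Labels weakly decrease along right edges. A part read
  in step~2 has all its elements below $j$, so the left subtree built from
  it has all its labels below $j$. Likewise, the left subtree attached in
  round $i$ of the main loop has all its labels below $i$. Together with
  Claim~2, this shows that $T$ is a regular endotree. Its diagonal nodes
  are the first nodes of the rounds, and its maximal right paths are the
  nonempty parts. The path $B_{j,s}$ is owned by the node created when
  $n_j$ became $s$. Nodes are created in search order, so this node is the
  $s$-th copy of $j$ by Lemma~\ref{lem_order}.

  \textit{Claim 4: if $\refined(T')=R$, then $T'=T$.} By
  Lemma~\ref{lem_owner}, the paths starting at the diagonal nodes of $T'$
  are, from the lowest to the highest, the parts $B_{i,1}$ with $i\in D$
  in increasing order. Traverse $T'$ in search order and count the copies
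  of each label as they are met. By Lemma~\ref{lem_order}, the node at
  which the count of $j$ becomes $s$ is the $s$-th copy of $j$. If this
  node is non-diagonal, the right path starting at its left child carries
  $B_{j,s}$ in weakly decreasing order, and there is no left child when
  $B_{j,s}$ is empty. The traversal thus performs exactly the steps of
  the construction, and $T'=T$.

  Finally, there are $n$ parts with $n$ elements in all. They can be
  sorted together by one bucket sort, after which each node costs a
  bounded number of steps. In the other direction, one traversal in search
  order computes $\refined(T)$.
\end{proof}

The construction is a depth-first search, a classical source of
bijections~\cite{GW}. Our first consequence is a product formula of the
kind familiar from the enumeration of multitype trees; see~\cite{BM}.

\begin{corollary}\label{cor_fibre}
  Let $P$ be a cover with matrix $(a_{i,j})$. The number of regular
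  endotrees $T$ with $\pairs(T)=P$ is
  $$
    \prod_{1\le j<i\le k}\binom{c_i+a_{i,j}-1}{a_{i,j}}.
  $$
\end{corollary}
\begin{proof}
  To refine $P$ is to distribute, for each $j<i$, the $a_{i,j}$ identical
  copies of $j$ in $B_i$ among $c_i$ parts.
\end{proof}

\begin{corollary}\label{cor_unique}
  For each cover $P$ there is exactly one regular endotree $T$ with
  $\pairs(T)=P$ and $\asctops(T)\subseteq\nub(T)$. In this tree, the
  leftmost copy of $i$ is an ascent top if and only if $B_i\ne\emptyset$.
\end{corollary}
\begin{proof}
  By Theorem~\ref{thm_main}, the inclusion holds if and only if
  $\refined(T)$ is the trivial refinement.
\end{proof}

We denote this tree by $T(P)$. It is a Fishburn tree exactly when $P$ is
a Fishburn cover, which is the theorem of Cerbai and Claesson. Since every
cover is already used, no further tree can be added to the class
$\asctops\subseteq\nub$ without losing uniqueness.

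The matrices of covers are the lower triangular nonnegative integer
matrices with no zero column. Up to transposition, these are the
\emph{row-Fishburn matrices} of Jel\'inek~\cite{J}. They are thus in
bijection with the Cayley permutations in which every ascent top is a
leftmost copy.

\begin{example}
  The tree in Figure~\ref{fig_tree} has the nonempty parts
  $$
    B_{2,1}=\{2,1\},\quad B_{3,2}=\{1\},\quad
    B_{4,1}=\{4,4,2,2\},\quad B_{4,2}=\{3,3\}.
  $$
  Its cover is $P=\emptyset\,\{2,1\}\{1\}\{4,4,3,3,2,2\}$, with
  $(c_1,c_2,c_3,c_4)=(2,3,2,2)$. There are $3\cdot2\cdot3\cdot3=54$ trees
  with this cover, and $\alpha(T(P))=214413322$.
\end{example}

\begin{figure}
  \centering
  \begin{tikzpicture}[xscale=.75,yscale=.7,inner sep=2pt]
    \node(1) at (1,3){\underline{2}}; \node(2) at (2,2){1};
    \node(3) at (3,4){\underline{4}}; \node(4) at (4,2){3};
    \node(5) at (5,0){1};             \node(6) at (6,1){\underline{3}};
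    \node(7) at (7,3){\underline{4}}; \node(8) at (8,2){2};
    \node(9) at (9,1){2};
    \draw (3)--(1) (7)--(4) (6)--(5);
    \draw[ultra thick] (1)--(2) (3)--(7) (7)--(8) (8)--(9) (4)--(6);
  \end{tikzpicture}
  \caption{The endotree of $214313422$. Right edges are thick and owners
    are underlined.}\label{fig_tree}
\end{figure}

\section{From Fishburn numbers to Fubini numbers}\label{sec_gf}

We measure how far a tree is from being a Fishburn tree by the series
$$
  F=\sum_T t^{|T|}\,z^{\max(T)}\,
  p^{|\asctops(T)\setminus\nub(T)|}\,q^{|\nub(T)\setminus\asctops(T)|}.
$$
The sum is over all regular endotrees, $|T|$ is the size of $T$, and the
empty tree contributes~$1$. Inclusion--exclusion on empty rows or columns
is a known route to~\eqref{eq_fishburn}; see~\cite{C} and the references
there. We apply it to the parts of a refined cover. Series of a similar
shape occur in the refined enumeration of ascent sequences~\cite{JS}.

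\begin{theorem}\label{thm_gf}
  Let $Q=1-(1-p)t$, let $\sigma_m=t(1+Q+\dots+Q^{m-1})$, and let
  $h_m=q+(1-q)\sigma_m$. Then, as formal power series in $t$ and $z$,
  $$
    F=\frac1{1+qz}\sum_{m\ge0}\frac{Q^m}{1-\sigma_m}
      \prod_{i=1}^m\frac{zh_i}{Q^i+zh_i}.
  $$
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm_main}, $F$ counts refined covers with a factor $q$
  for each empty part $B_{i,1}$ and a factor $p$ for each nonempty part
  $B_{i,s}$ with $s>1$. Mark each part as open or closed, where only empty
  parts may be closed. Give a part $B_{i,1}$ the weight $y$ if it is open
  and $q-1$ if it is closed. Give every other part the weight $py$ if it
  is open and $1-p$ if it is closed. Let $f(y)$ be the series of marked
  refined covers, with $t$ recording the size and $z$ the number of
  blocks. Summing over the marks gives $f(1)=F$.

  Take a nonempty marked refined cover, delete the parts $B_{1,s}$ and all
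  copies of $1$, and lower all values and block indices by one. The result
  is a marked refined cover; suppose that it has $r$ open parts. To reverse
  the operation, we choose the mark of the new part $B_{1,1}$. We then
  distribute $c\ge1$ copies of $1$ among the $r$ old open parts and, if it
  is open, $B_{1,1}$. The other $c-1$ new parts are empty and freely
  marked, so each contributes $g=1-p+py$. With $X=1/(1-tg)$, the weight
  $y^r$ is thus replaced by
  $$
    \frac{zy^r}{g}\Bigl(y\,(X^{r+1}-1)+(q-1)(X^r-1)\Bigr).
  $$
  Writing $\varphi(y)=yX$, we obtain
  \begin{equation}\label{eq_functional}
    g\,f(y)=g+z\bigl(q-1+\varphi(y)\bigr)f\bigl(\varphi(y)\bigr)
      -z(q-1+y)f(y).
  \end{equation}
  Let $y_m=1/(1-\sigma_m)$, so that $y_0=1$. Since $1/\varphi(y)=Q/y-pt$
  and $\sigma_{m+1}=t+Q\sigma_m$, we have $\varphi(y_m)=y_{m+1}$. At
  $y=y_m$ we also have $g=y_mQ^m$ and $q-1+y=y_mh_m$. In terms of
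  $E_m=(Q^m+zh_m)\,y_mf(y_m)$, Equation~\eqref{eq_functional} becomes
  $$
    E_m=\frac{Q^m}{1-\sigma_m}+\frac{zh_{m+1}}{Q^{m+1}+zh_{m+1}}\,E_{m+1}.
  $$
  The coefficient of $E_{m+1}$ is divisible by $z$, so we may iterate.
  The result follows from $E_0=(1+qz)F$.
\end{proof}

For $p=q=0$ and $z=1$ we have $h_m=\sigma_m=1-(1-t)^m$, and $F$
becomes~\eqref{eq_fishburn}. For $p=q=1$ the $m$-th term is
$z^m(1+z)^{-m-1}/(1-mt)$, which at $z=1$ is the $m$-th term
of~\eqref{eq_fubini}. The case $p=0$, $q=1$ counts row-Fishburn matrices,
by Corollary~\ref{cor_unique}. The fourth corner is as follows, where
$S(k,m)$ is a Stirling number of the second kind.

\begin{corollary}
  For $n\ge k\ge1$, the number of $x\in\Cay_n$ with $\max(x)=k$ and
  $\nub(x)\subseteq\asctops(x)$ is
  $$
    \sum_{m=1}^k(-1)^{k-m}\,m!\,S(k,m)\,m^{n-k}.
  $$
\end{corollary}
\begin{proof}
  For $p=1$ and $q=0$ we have $Q=1$ and $h_m=\sigma_m=mt$. Now use
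  $u^m/\prod_{i=1}^m(1+iu)=\sum_k(-1)^{k-m}S(k,m)u^k$ with $u=zt$.
\end{proof}

These are the poly-Bernoulli numbers of type $C$, which also count the
permutations of $[n]$ with excedance set $[k-1]$; see~\cite{ES}. Their
sums over $k$ begin $1,2,5,16,63,294$.

\section{Modified $d$-ascent sequences}\label{sec_d}

Fix an integer $d\ge0$. A position $i$ is a \emph{$d$-ascent} of a word
$a$ of positive integers if $i=1$ or $a_i>a_{i-1}-d$. The word is a
\emph{$d$-ascent sequence} if each $a_i$ is at most one more than the
number of $d$-ascents of $a_1\dots a_{i-1}$. Its \emph{modified}
version~\cite{CCS} is obtained by visiting the $d$-ascents $i$ of $a$ from
left to right, each time raising by one the earlier letters that are
currently at least $a_i$. The case $d=0$ gives ascent sequences and
modified ascent sequences.

For $x\in\Cay_n$, let $\gap_1(x)=0$ and, for $i\ge2$, let
$$
  \gap_i(x)=\bigl|\{v\in\{x_1,\dots,x_{i-1}\}: x_i\le v\le x_{i-1}\}\bigr|.
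$$
We define $\tops_d(x)=\{i:\gap_i(x)\le d\}$. Thus
$\asctops(x)=\tops_0(x)\subseteq\tops_d(x)$.

The \emph{code} of $x$ is the pair $(N,a)$, where $N=\nub(x)$ and $a_i$
is the number of distinct letters of $x_1\dots x_i$ that are at most
$x_i$.

\begin{lemma}\label{lem_code}
  Let $n\ge1$. The code is a bijection from $\Cay_n$ to the pairs $(N,a)$
  such that $1\in N\subseteq[n]$ and $1\le a_i\le|N\cap[i]|$ for all $i$.
  The set $\tops_d(x)$ is the set of $d$-ascents of $a$.
\end{lemma}
\begin{proof}
  Suppose that we know the Cayley permutation that is order isomorphic to
  $x_1\dots x_{i-1}$, and that its maximum is $k$. To get the next one we
  append $a_i$, having first raised the letters that are at least $a_i$ if
  $i\in N$. The possible values of $a_i$ form $[k+1]$ if $i\in N$ and
  $[k]$ otherwise. This proves the first statement. Among the distinct
  letters of $x_1\dots x_{i-1}$, exactly $a_{i-1}$ are at most $x_{i-1}$
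  and exactly $a_i-1$ are less than $x_i$. Hence
  $\gap_i(x)=\max\{0,a_{i-1}-a_i+1\}$, which proves the second.
\end{proof}

\begin{theorem}\label{thm_d}
  For each $d\ge0$, the modified $d$-ascent sequences are exactly the
  Cayley permutations $x$ with $\tops_d(x)=\nub(x)$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem_code}, the equality says that $N$ is the set of
  $d$-ascents of $a$. For this $N$, the decoding in the proof of the lemma
  is the modification of $a$. Let $k_i=|N\cap[i]|$. It remains to see that
  the conditions $a_i\le k_i$, for all $i$, are equivalent to the
  conditions $a_i\le k_{i-1}+1$, for all $i$. The former clearly imply the
  latter. Assume the latter. If $i\in N$, then $k_i=k_{i-1}+1$. Otherwise
  $a_i\le a_{i-1}\le k_{i-1}=k_i$ by induction.
\end{proof}

Accordingly, a \emph{$d$-Fishburn tree} is a regular endotree whose
in-order sequence satisfies $\tops_d=\nub$. Every such tree satisfies
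$\asctops\subseteq\nub$, so Corollary~\ref{cor_unique} gives the
following.

\begin{corollary}\label{cor_d}
  Let $P$ be a cover and let $x=\alpha(T(P))$. No tree with cover $P$
  other than $T(P)$ is $d$-Fishburn for any $d$. The tree $T(P)$ is
  $d$-Fishburn if and only if $\gap_i(x)\le d$ for all $i\in\nub(x)$ and
  $\gap_i(x)>d$ for all $i\notin\nub(x)$.
\end{corollary}

\section{Growth rates}\label{sec_growth}

Fix an integer $d\ge0$ and real numbers $p,q\ge0$ and $z>0$. With $0^0=1$,
let
$$
  W_n=\sum_{x\in\Cay_n}z^{\max(x)}\,
  p^{|\tops_d(x)\setminus\nub(x)|}\,q^{|\nub(x)\setminus\tops_d(x)|}.
$$
For $d=0$ this is the coefficient of $t^n$ in $F$.

\begin{theorem}\label{thm_growth}
  We have $W_n=n!\,(1/\rho+o(1))^n$, where
  $$
    \rho=\int_0^1\!\!\int_0^1\frac{du\,dv}{u\,(z+pv)+(1-u)(qz+v)}.
  $$
  In particular, the number of $d$-ascent sequences of length $n$ is
  $n!\,(6/\pi^2+o(1))^n$.
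\end{theorem}

For $d=0$ and $z=1$ the four corners are
$$
  \begin{array}{c|c|c|c}
    (p,q) & \text{condition} & \text{numbers} & \rho\\ \hline
    (0,0) & \asctops=\nub & \text{Fishburn} & \pi^2/6\\
    (0,1) & \asctops\subseteq\nub & \text{row-Fishburn} & \pi^2/12\\
    (1,0) & \asctops\supseteq\nub & \text{poly-Bernoulli sums} & 2\log2\\
    (1,1) & \text{none} & \text{Fubini} & \log2
  \end{array}
$$
Finer estimates are known for these four families~\cite{Z,BLR,HJ,ALN}.
Our proof uses no generating function, which is why it applies to every
$d$. It is an exponential change of measure, as in the theory of large
deviations.

By Lemma~\ref{lem_code}, a Cayley permutation is a walk
$S_1,\dots,S_n$ through the \emph{states} $S_i=(k_i,a_i)$, where
$k_i=|N\cap[i]|$ and $S_1=(1,1)$. The steps from a state $(k,b)$ and their
weights are
$$
  \begin{array}{l|c|c}
    & a>b-d & a\le b-d\\ \hline
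    \text{to }(k,a),\ a\in[k] & p & 1\\
    \text{to }(k+1,a),\ a\in[k+1] & 1 & q
  \end{array}
$$
Thus $W_n$ is the sum, over all walks, of $z^{k_n}$ times the product of
the weights. For a function $\Phi$ on states, let
$(L\Phi)(S)=\sum_{S'}w(S,S')\Phi(S')$, where $w(S,S')$ is the weight of
the step from $S$ to $S'$.

For $y>0$ let $\xi=p+y$, $\eta=1+qy$ and $\gamma=\eta/\xi$, and define
$$
  \Phi_y(k,b)=y^k\gamma^{b/k},\qquad
  \lambda(y)=\int_0^1\xi^u\eta^{1-u}\,du,\qquad
  \mu(y)=\frac{y\lambda'(y)}{\lambda(y)}.
$$
Thus $\lambda=(\eta-\xi)/\log\gamma$ if $\xi\ne\eta$, and in all cases
$1/\lambda=\int_0^1du/(u\xi+(1-u)\eta)$. The substitution $y=z/v$ gives
\begin{equation}\label{eq_rho}
  \rho=\int_z^\infty\frac{dy}{y\lambda(y)}.
\end{equation}

\begin{lemma}\label{lem_mu}
  There is a $\mu_0>0$ such that $\mu(y)\ge\mu_0$ for all $y\ge z$. Hence
  $\lambda$ increases to infinity on $[z,\infty)$, and $\rho$ is finite.
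\end{lemma}
\begin{proof}
  Differentiating under the integral, we see that $\mu(y)$ is at least
  $y/\xi$ times the mean of $u$ under the density on $[0,1]$ proportional
  to $(\xi/\eta)^u$. This mean is positive and increases with $\xi/\eta$.
  For $y\ge z$ we have $y/\xi\ge z/(p+z)$ and $\xi/\eta\ge z/(1+qz)$. This
  gives $\mu_0$, and then $\lambda(y)\ge\lambda(z)(y/z)^{\mu_0}$.
\end{proof}

\begin{lemma}\label{lem_eigen}
  Uniformly over all states, and over $y$ in any compact subset of
  $(0,\infty)$,
  $$
    (L\Phi_y)(k,b)=k\lambda(y)\,\Phi_y(k,b)\,e^{O(1/k)}.
  $$
\end{lemma}
\begin{proof}
  For $a\in[k]$, the steps to $(k,a)$ and $(k+1,a)$ together contribute
  $y^k\gamma^{a/k}(1+O(1/k))$ times $\xi$ if $a>b-d$, and the same times
  $\eta$ otherwise. The step to $(k+1,k+1)$ contributes $y^{k+1}\gamma$.
  Comparing the sums with integrals and using $\xi\gamma=\eta$, we get
  $$
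    \frac{(L\Phi_y)(k,b)}{ky^k}
    =\eta\int_0^{b/k}\gamma^u\,du+\xi\int_{b/k}^1\gamma^u\,du+O(1/k)
    =\lambda(y)\gamma^{b/k}+O(1/k).
  $$
  This proves the lemma for large $k$. For bounded $k$ it suffices to note
  that the step to $(k+1,k+1)$ keeps the left-hand side away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_growth}]
  Fix $Y>z$; the constants below may depend on $Y$. Let $\rho_Y$ be the
  integral~\eqref{eq_rho} taken over $[z,Y]$. Let $y(s)$, for $s\in[0,1]$,
  be the solution of
  $$
    y'=-\rho_Y\,y\lambda(y),\qquad y(0)=Y.
  $$
  Then $y(1)=z$. Write $y_i=y(i/n)$ and $\Phi_i=\Phi_{y_i}$. Consider the
  random walk from $S_1=(1,1)$ that moves from $S_i$ to $S'$ with
  probability
  $$
    \frac{w(S_i,S')\,\Phi_{i+1}(S')}{(L\Phi_{i+1})(S_i)},
    \qquad\text{and let}\qquad
    R_i=\frac{(L\Phi_{i+1})(S_i)}{\Phi_i(S_i)}.
  $$
  The probability of a walk, multiplied by $R_1\cdots R_{n-1}$, equals the
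  product of its weights multiplied by
  $\Phi_n(S_n)/\Phi_1(S_1)=z^{k_n}e^{O(1)}$. Hence
  \begin{equation}\label{eq_expect}
    W_n=e^{O(1)}\,\mathbb{E}(R_1\cdots R_{n-1}).
  \end{equation}
  Put $\theta_i=\rho_Y\lambda(y_i)k_i/n$. Since
  $\log(y_{i+1}/y_i)=-\rho_Y\lambda(y_i)/n+O(n^{-2})$ and $k_i\le n$,
  Lemma~\ref{lem_eigen} gives
  \begin{equation}\label{eq_R}
    R_i=\frac n{\rho_Y}\,\theta_i\,e^{-\theta_i}\,e^{O(1/k_i)}.
  \end{equation}
  Now $\theta_ie^{O(1/k_i)}\le\theta_i+O(1/n)$, and
  $(\theta+\varepsilon)e^{-\theta}\le e^{\varepsilon-1}$ for all real
  $\theta$ and $\varepsilon$. Thus $R_i\le ne^{-1+O(1/n)}/\rho_Y$. By
  Stirling's formula, $\limsup\,(W_n/n!)^{1/n}\le1/\rho_Y$. Letting
  $Y\to\infty$ proves the upper bound. For the lower bound we need two
  claims.

  \textit{Claim 1: there is a $c>0$ such that, with probability $1-o(1)$,
  we have $k_i\ge ci$ whenever $\sqrt n\le i\le n$.} By
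  Lemma~\ref{lem_eigen}, every step of weight $1$ from a state $(k,b)$ has
  probability at least $c_1/k$, for some $c_1>0$. For each
  $a\le\lceil k/2\rceil$, one of the steps to $(k,a)$ and $(k+1,a)$ has
  weight $1$. From a state $(k',a)$ reached in this way, at least $k'/2$
  steps of weight $1$ increase the first coordinate. So, whatever the
  past, $k_{i+2}>k_i$ with probability at least $c_1^2/4$. The Chernoff
  bound and a union bound prove the claim. Note that
  $\sum_i1/k_i=O(\sqrt n)$ on the event of the claim.

  \textit{Claim 2: $\max_i|k_i/n-\kappa(i/n)|\to0$ in probability, where
  $\kappa(s)=\int_0^s\mu(y(r))\,dr$.} Fix a real $\tau\ne0$ and let
  $\Psi_i=\Phi_{e^\tau y_i}/\Phi_{y_i}$. Then
  $\Psi_i(k,b)=e^{\tau k+O(1)}$ and $\Psi_{i+1}=\Psi_ie^{O(1/n)}$. With
  $\Lambda_i=\lambda(e^\tau y_{i+1})/\lambda(y_{i+1})$,
  Lemma~\ref{lem_eigen} gives
  $$
    \mathbb{E}\bigl(\Psi_{i+1}(S_{i+1})\mid S_i\bigr)
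    =\frac{(L\Phi_{e^\tau y_{i+1}})(S_i)}{(L\Phi_{y_{i+1}})(S_i)}
    =\Psi_i(S_i)\,\Lambda_i\,e^{O(1/k_i)}.
  $$
  For a large constant $C$, the sequence
  $\Psi_i(S_i)\prod_{j<i}\Lambda_j^{-1}e^{-C/k_j}$ is therefore a positive
  supermartingale with bounded initial value. Fix $s\in(0,1]$ and let
  $i=\lfloor sn\rfloor$. By Markov's inequality, its $i$-th term is at
  most $n$ with probability $1-o(1)$. Using Claim~1, we find that, with
  probability $1-o(1)$,
  $$
    \tau\,\frac{k_i}n\le
    \int_0^s\log\frac{\lambda(e^\tau y(r))}{\lambda(y(r))}\,dr+o(1)
    =\tau\kappa(s)+O(\tau^2)+o(1).
  $$
  Taking $\tau$ small and of either sign shows that $k_i/n\to\kappa(s)$ in
  probability. The convergence is uniform because $k_i$ is monotone in $i$
  and $\kappa$ is continuous. This proves the claim.

  Let $\theta(s)=\rho_Y\lambda(y(s))\kappa(s)$. The derivative of
  $1/\lambda(y(s))$ is $\rho_Y\mu(y(s))$. With Lemma~\ref{lem_mu}, this
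  gives
  \begin{equation}\label{eq_theta}
    \rho_Y\lambda(z)\mu_0\,s\;\le\;\theta(s)
    =1-\frac{\lambda(y(s))}{\lambda(Y)}\;\le\;1.
  \end{equation}
  The average $\frac1n\sum_i(\log\theta_i-\theta_i)$ converges in
  probability to $\int_0^1(\log\theta(s)-\theta(s))\,ds$. Indeed, Claim~2
  deals with the terms $i\ge\varepsilon n$, while by Claim~1 and
  $1\le k_i\le n$ the other terms contribute
  $O(\varepsilon\log(1/\varepsilon))+o(1)$. It now follows from
  \eqref{eq_expect}, \eqref{eq_R} and $\theta(s)\le1$ that
  $$
    \liminf_{n\to\infty}\frac1n\log\frac{W_n}{n!}
    \ge-\log\rho_Y+\int_0^1\log\theta(s)\,ds.
  $$
  Let $Y\to\infty$. For fixed $s>0$ the value $y(s)$ stays bounded, since
  $\int_{y(s)}^\infty dy/(y\lambda(y))\ge s\rho_Y$. Hence $\theta(s)\to1$.
  By~\eqref{eq_theta} and dominated convergence, the last integral tends
  to zero, and the lower bound follows.

  For $p=q=0$ and $z=1$, the walks of nonzero weight are the $d$-ascent
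  sequences, by the proof of Theorem~\ref{thm_d}. The integrand is then
  $1/(1-(1-u)(1-v))$, so $\rho=\sum_{j\ge1}j^{-2}=\pi^2/6$.
\end{proof}

\section{Flip and sum operations}\label{sec_flip}

The \emph{flip} of a Fishburn cover with $k$ blocks replaces each copy of
$j$ in block $i$ by a copy of $k+1-i$ in block $k+1-j$. The \emph{sum} of
two covers is their blockwise multiset union, the shorter cover being
padded with empty blocks. Following~\cite{CC}, we transfer both operations
to modified ascent sequences through $P\mapsto\alpha(T(P))$.

The endotree of a word is its Cartesian tree, which the usual stack
algorithm builds in linear time. By Theorem~\ref{thm_main}, $\flip(x)$ and
$x+x'$ can therefore be computed in a number of steps linear in their
length. The sum also extends to all regular endotrees, by taking unions
part by part in refined covers.

Cerbai and Claesson asked for a more direct way to compute these
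operations. One way to make this precise is to ask for a first-order rule:
a fixed formula that decides whether the $i$-th output letter is $j$,
using comparisons and quantifiers over positions and values of the input.
Pattern containment and the condition $\asctops=\nub$ are of this kind, and
so is the condition that a matrix has no zero row or column. Every such
rule gives an $\mathrm{AC}^0$ family, that is, a family of Boolean circuits
with unbounded fan-in, constant depth and polynomial size. Here a word is
encoded by the truth values of the statements $x_i=j$. We use the theorem
of Furst, Saxe and Sipser~\cite{FSS} that no $\mathrm{AC}^0$ family
computes the parity of its input bits.

A \emph{network} of order $m\ge3$ is a digraph on $[m]$ in which each
$v\ge2$ has two arcs, to $f(v)$ and $g(v)$, with $v>f(v)\ge g(v)$. It is
\emph{linked} if it has a path from $m$ to $2$.

\begin{lemma}\label{lem_parity}
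  No $\mathrm{AC}^0$ family decides, given the words $f$ and $g$, whether
  a network is linked.
\end{lemma}
\begin{proof}
  Given $r$ bits, let $m=2r+2$. If the $i$-th bit is $0$, send both arcs
  of $2i+1$ to $2i-1$ and both arcs of $2i+2$ to $2i$. If it is $1$,
  exchange the two targets. The network is linked if and only if the sum
  of the bits is even.
\end{proof}

Regard a cover as a digraph with an arc from $i$ to each element of
$B_i$, and recall that $D=\{i:i\in B_i\}$. The construction of $T(P)$
shows the following for $j\notin D$. Every label in the left subtree of
the first copy of $j$ is reachable from $j$. Conversely, every element of
$B_j$ occurs before the first copy of $j$. By iteration, so does the last
label of any path from $j$ whose other labels lie outside $D$.

\begin{theorem}\label{thm_hard}
  No $\mathrm{AC}^0$ family does any of the following:
  \begin{enumerate}
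  \item compute the flip of a modified ascent sequence;
  \item compute the sum of two modified ascent sequences;
  \item decide, for a fixed $d\ge1$, whether a binary matrix is the matrix
    of the cover of a $d$-Fishburn tree.
  \end{enumerate}
\end{theorem}
\begin{proof}
  In each case we turn a network into an instance whose answer tells
  whether the network is linked. Each bit of the instance will depend on
  at most two bits of the network, and the answer will be read off by a
  first-order condition. Lemma~\ref{lem_parity} then applies.

  \textit{Proof of 1.} Write $v^*=2m+1-v$ and consider the Fishburn cover
  $$
    B_1=\{1\},\quad B_v=\{f(v),g(v)\},\quad B_{v^*}=\{v\},\quad
    B_{1^*}=\{1^*,2^*,\dots,m^*\},
  $$
  where $2\le v\le m$. Its modified ascent sequence is
  $$
    x=1\;1^*\;\;f(2)\,g(2)\,2\,2^*\;\;f(3)\,g(3)\,3\,3^*\;\cdots\;
      f(m)\,g(m)\,m\,m^*.
  $$
  In the flipped cover, $D=\{1,1^*\}$ and the blocks with index at most
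  $m$ are equal to $\{1\}$. Apart from the loop at $1^*$, the arcs among
  the starred labels are the reversed arcs of the network. Since $f(2)=1$,
  the block with index $1^*$ starts with $1^*,2^*$. Thus $\flip(x)$ starts
  with $1\,1^*$, followed by the left subtree of the first $2^*$, followed
  by $2^*$. The network is linked if and only if $m^*$ occurs before the
  first $2^*$ in $\flip(x)$.

  \textit{Proof of 2.} Keep $x$, and let
  $x'=1\,(m+1)\;1\,m\;1\,(m-1)\cdots1\,2$. The cover of $x'$ consists of
  $m$ blocks $\{1\}$ followed by $\{m+1,m,\dots,2\}$. Thus $x+x'$ starts
  with $1\,1\,(m+1)$, followed by the left subtree of the first $m$,
  followed by $m$. The network is linked if and only if $2$ occurs before
  the first $m$ in $x+x'$.

  \textit{Proof of 3.} Let $\ell_v=(2d+2)(v-1)+1$, $e=\ell_2-1$ and
  $u=\ell_2+d$. Call an element of $[\ell_{m+2}]$ a \emph{pad} if it is not
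  among $e,\ell_2,\dots,\ell_{m+2}$. In particular, $\ell_1$ and $u$ are
  pads. Define a cover $P$, whose blocks are sets, by $B_j=\{j\}$ for each
  pad $j$ and
  \begin{align*}
    B_e&=\emptyset, &
    B_{\ell_v}&=\{\ell_{f(v)}\}\cup\{\ell_{g(v)}\}\quad(2\le v\le m),\\
    B_{\ell_{m+1}}&=\{\ell_{m+1},\ell_m,u,e\}, &
    B_{\ell_{m+2}}&=\{\ell_{m+2},\ell_{m+1},\dots,\ell_2\}.
  \end{align*}
  We check the conditions of Corollary~\ref{cor_d} for $x=\alpha(T(P))$.
  Each pad labels a diagonal node, so it first occurs before all larger
  letters. Every leftmost copy other than that of $e$ is an ascent top and
  has gap $0$.

  Let $i\notin\nub(x)$. This node has no left child, so it lies in the
  right subtree of node $i-1$. Hence $x_{i-1}$ is followed in its block by
  an element $j\ge x_i$. The pair $(x_{i-1},j)$ is not $(u,e)$, since the
  right subtree would then consist of the only copy of $e$. By inspection
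  of the blocks, $x_{i-1}=\ell_v$ for some $v\ge2$, and
  $x_i\le\ell_v-d-2$. At least $d$ of the $d+1$ integers just below
  $\ell_v$ are pads. Counting these and $\ell_v$ gives $\gap_i(x)>d$.

  It remains to consider the copy of $e$. It directly follows $u$, and the
  $d$ pads $\ell_2+1,\dots,u$ have already occurred. Its gap is therefore
  $d+1$ if $\ell_2$ occurs earlier, and $d$ otherwise. The earlier letters
  are pads, $\ell_{m+1}$, the first $\ell_m$, and the labels in the left
  subtree of the latter. Thus $P$ is the cover of a $d$-Fishburn tree if
  and only if the network is not linked.
\end{proof}

We now know how much of the theorem of Cerbai and Claesson survives for
$d\ge1$. Uniqueness holds for every $d$, by Corollary~\ref{cor_d}, but the
covers that occur have a first-order description only when $d=0$. This is
a statement about the map $\pairs$; it does not concern other matrix
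encodings, such as the one in~\cite{DS}.

\section{Final remarks}\label{sec_final}

On restricted families of covers the search can be carried out explicitly.
The last problem of~\cite{CC} asks for the Fishburn trees whose matrix is
\emph{bidiagonal}, that is, whose block $B_i$ contains only copies of
$i-1$ and $i$. Below, $j^+$ stands for a nonempty run of copies of $j$.

\begin{proposition}
  A nonempty Fishburn tree has a bidiagonal matrix if and only if, for
  some $1=i_1<\dots<i_r$, its in-order sequence has the form
  $1^+w_2\cdots w_r$, where
  $$
    w_h=i_h^+\;i_{h-1}^+\,(i_{h-1}+1)^+\cdots(i_h-1)^+,
  $$
  and where $w_h=i_h^+$ is also allowed if $i_h=i_{h-1}+1$.
\end{proposition}
\begin{proof}
  Let $D=\{i_1,\dots,i_r\}$; this set contains $1$ and the largest label.
  A bidiagonal list of blocks is a Fishburn cover exactly when, for each
  $j\notin D$, we have $j-1\in B_j$ and $j\in B_{j+1}$. When $B_{i_h}$ is
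  read, the labels met so far are $1,\dots,i_{h-1}$. The copies of $i_h$
  come first. If $i_h-1\in B_{i_h}$, the search then descends through the
  blocks $B_j$ with $i_h>j>i_{h-1}$, and the in-order lists them from the
  innermost outwards. This gives $w_h$. The run lengths are the nonzero
  entries of the matrix, and they are arbitrary.
\end{proof}

We close with two open problems. Theorem~\ref{thm_growth} determines
$W_n/n!$ only up to a subexponential factor. What is this factor, and how
does it depend on $d$? Also, Theorem~\ref{thm_gf} treats only $d=0$. Is
there a comparable series for $d\ge1$?

\end{document}
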